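\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diff}{\operatorname{Diff}}

\title[K\"ahler metrics with positive scalar curvature]{Contractibility of the spaces of K\"ahler metrics with positive scalar curvature on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K\"ahler metrics with positive scalar curvature on a compact complex surface form an empty or contractible space, and that the moduli space of such metrics on a closed four-manifold, with the complex structure allowed to vary, is empty or path-connected.
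\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold, and let $\mathcal{R}_+(M)$ be the space of its Riemannian metrics with positive scalar curvature. Two basic problems are to decide when $\mathcal{R}_+(M)$ is nonempty, and then to find its topology and that of the moduli space $\mathcal{R}_+(M)/\Diff(M)$. All spaces of tensors in this paper carry the $C^\infty$-topology.

For orientable three-manifolds, Marques \cite{Ma} proved that the moduli space is path-connected when it is nonempty, and Bamler and Kleiner \cite{BK} proved that $\mathcal{R}_+(M)$ is then contractible. Both statements fail in dimension four, by the examples of Ruberman \cite{Ru}.

We study the same problems for K\"ahler metrics. For a compact connected complex manifold $X$, let $\mathcal{P}(X)$ be the space of all K\"ahler forms with positive scalar curvature, and let $P(X)\subset H^{1,1}(X,\R)$ be the cone of their classes. For surfaces the existence problem has been solved. Yau \cite{Y1} showed that $X$ must be rational or ruled. After work of Hitchin \cite{Hi}, LeBrun \cite{Le} and others, Brown \cite{Br} proved that $\mathcal{P}(X)\neq\emptyset$ for every such surface.

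On the topological side, Sha \cite{S1} recently proved that the metrics with positive scalar curvature \emph{in one fixed K\"ahler class} form an empty or contractible space. He also showed that $P(X)$ is the whole K\"ahler cone when $X$ is toric. In general, membership in $P(X)$ is a stability condition \cite{S1,S2}, and on surfaces the cone $P(X)$ is studied in \cite{S3}. To our knowledge, it was not known for an arbitrary surface whether two metrics in different classes can be joined by a path in $\mathcal{P}(X)$. Our main result determines the homotopy type of $\mathcal{P}(X)$ for all surfaces.

\begin{thm}\label{t1.1}
Let $X$ be a compact connected complex surface. Then $\mathcal{P}(X)$ is contractible if $X$ is rational or ruled, and is empty otherwise.
\end{thm}

Here a ruled surface need not be minimal, and the blown-up points are arbitrary; in particular they may be infinitely near.

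The complex structure can also be allowed to vary. For a four-manifold $M$, let $\mathcal{J}(M)$ be the space of complex structures $J$ for which $(M,J)$ is rational or ruled. Let $\mathcal{R}^K_+(M)\subset\mathcal{R}_+(M)$ consist of the metrics that are K\"ahler for some complex structure.

\begin{thm}\label{t1.2}
Let $M$ be a closed connected smooth four-manifold.
\begin{enumerate}
\item The projection $\{(J,\omega):\omega\in\mathcal{P}(M,J)\}\to\mathcal{J}(M)$ is a Serre fibration and a weak homotopy equivalence.
\item The moduli space $\mathcal{R}^K_+(M)/\Diff(M)$ is empty or path-connected.
\end{enumerate}
\end{thm}

Both theorems are obtained by combining Sha's result with the following one, whose proof takes up most of the paper and does not use \cite{S1}.

\begin{thm}\label{t1.3}
For every rational or ruled surface $X$, the cone $P(X)$ is contractible.
\end{thm}

The proof needs no explicit description of $P(X)$. The K\"ahler--Ricci flow with surgery \cite{ST,SW} moves a K\"ahler class in the direction of the canonical class, and contracts $(-1)$-curves when their areas reach zero. We show that a class with positive scalar curvature keeps this property through the surgeries, and that \emph{every} K\"ahler class acquires it before the flow becomes extinct. Now a sphere in $P(X)$ bounds a disc in the convex K\"ahler cone. The flow carries this disc to a family of classes with positive scalar curvature, but these classes live on many different blow-downs of $X$. The last step lifts the whole family back to $X$.

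Undoing surgeries by a gluing construction and a backward induction is the method of Marques \cite{Ma}, used also by Chen and Huang \cite{CH} in dimension four. In a family the order of the surgeries changes with the parameter. Our induction is therefore on the number of irreducible components of the exceptional divisors, instead of on time.

The paper is organized as follows. Section \ref{s2} fixes notation and describes the flow on cohomology. In Section \ref{s3} we prove a blow-up theorem with parameters. In Section \ref{s4} we show that positivity survives a surgery, and in Section \ref{s5} that it holds near the extinction time. Theorem \ref{t1.3} is proved in Section \ref{s6}, and Theorems \ref{t1.1} and \ref{t1.2} in Section \ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Conventions}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For a K\"ahler form $\omega$ on a surface, put
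\[
\Ric(\omega)=-dd^c\log\omega^2,\qquad S(\omega)=\tr_\omega\Ric(\omega),\qquad \Delta=\tr_\omega dd^c .
\]
The function $S(\omega)$ is a fixed positive multiple of the scalar curvature.

If $S(\omega)>0$, then $K_X\cdot[\omega]<0$, so all plurigenera vanish, and $X$ is projective and rational or ruled \cite{Y1,BHPV}. From now on all surfaces are of this kind. For them $h^{0,2}=0$, the space $H^2(X,\R)=H^{1,1}(X,\R)$ is spanned by divisors, and the K\"ahler cone $\mathcal{K}(X)$ is the ample cone. The cone $P(X)$ is open in $\mathcal{K}(X)$. We denote a divisor and its class by the same letter.

\subsection{Exceptional divisors}

A \emph{blow-down} is a birational morphism $\pi:X\to Y$ onto a smooth surface, possibly an isomorphism. Up to isomorphism it is determined by the curves it contracts. It is a composition of blow-ups of points. Let $\E(\pi)$ be the set of total transforms in $X$ of the exceptional curves of these blow-ups; this set does not depend on the factorization. Its elements are effective, pairwise orthogonal, orthogonal to $\pi^*H^2(Y,\R)$, and satisfy $e^2=K_X\cdot e=-1$. Every class $\gamma$ on $X$ decomposes as
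\begin{equation}\label{2.1}
\gamma=\pi^*\pi_*\gamma-\sum_{e\in\E(\pi)}(\gamma\cdot e)\,e .
\end{equation}
Let $m(e)$ be the number of irreducible components of $e$, so that $1\le m(e)\le b_2(X)$.

If $\pi^{-1}(y)$ is not a point, then $\pi$ factors through the blow-up of $Y$ at $y$. We call the total transform of the resulting exceptional curve a \emph{primary} element of $\E(\pi)$. We will use two elementary facts.
\begin{enumerate}
\item[(E1)] If $e\in\E(\pi)$ is not primary, there is $e'\in\E(\pi)$ such that $e'-e$ is effective and nonzero and $m(e')>m(e)$.
\item[(E2)] Let $I$ be a set of primary elements, and let $\sigma:Y'\to Y$ blow up the corresponding distinct points. Then $\pi=\sigma\circ\pi'$ for a blow-down $\pi'$ with $\E(\pi')=\E(\pi)\setminus I$.
\end{enumerate}
For (E1), take for $e'$ the primary element over the same point of $Y$. The point whose blow-up creates $e$ lies on the total transform of the first exceptional curve, so $e'\ge e$. The strict transform of that curve is a component of $e'$ but not of $e$. For (E2), perform the blow-ups at the chosen points first.

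\subsection{The flow of classes}\label{s2.3}

Fix $\alpha\in\mathcal{K}(X)$. The minimal model program with scaling gives a time $T(\alpha)<\infty$ and blow-downs $\pi_t:X\to X_t$, for $0\le t<T(\alpha)$, such that
\[
\alpha_t:=\pi_{t*}(\alpha+tK_X)\in\mathcal{K}(X_t).
\]
We recall the construction. Start with $X_0=X$. Suppose that the surface $Y$ has been reached at time $s$. Keep $Y$ until the first time $t>s$ at which $\beta=\alpha_s+(t-s)K_Y$ is not K\"ahler. This time is finite because $K_Y$ is not nef. The class $\beta$ is nef and $\beta-(t-s)K_Y$ is ample. By the base point free theorem for real divisors \cite[Theorem 3.9.1]{BCHM}, we have $\beta=f^*h$, where $f:Y\to Z$ is a morphism with connected fibres onto a normal projective variety and $h$ is an ample real class. Every curve contracted by $f$ has negative intersection with $K_Y$.

If $\dim Z=2$, the contracted curves have a negative definite intersection matrix, so they are disjoint $(-1)$-curves and $Z$ is smooth. We then call $t$ a \emph{surgery time}, put $X_t=Z$, and continue. If $\dim Z\le1$, we stop and put $T(\alpha)=t$.

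There are only finitely many surgeries. Let $\E(\alpha)=\E(\pi_t)$ for $t$ close to $T(\alpha)$. If $e\in\E(\alpha)$ is the total transform of a curve contracted at time $t$, then $(\alpha+tK_X)\cdot e=0$, that is, $t=\alpha\cdot e$. Hence
\begin{equation}\label{2.2}
\E(\pi_t)=\{e\in\E(\alpha):\alpha\cdot e\le t\}.
\end{equation}

\begin{lem}\label{l2.1}
Suppose that $s\in[0,T(\alpha))$ is not a surgery time of $\alpha$. Then for all $\alpha'$ near $\alpha$ we have $s<T(\alpha')$, and $\alpha'$ has the same blow-down $\pi_s$ as $\alpha$.
\end{lem}

\begin{proof}
For $t<T(\alpha)$, formula \eqref{2.1} reads
\begin{equation}\label{2.3}
\alpha+tK_X=\pi_t^*\alpha_t+\sum_{e\in\E(\pi_t)}(t-\alpha\cdot e)\,e .
\end{equation}
The first term is big and nef. The second is effective, and its support is negative definite and orthogonal to the first. So $\alpha+tK_X$ is big, and \eqref{2.3} is its Zariski decomposition, which is unique \cite[Section 4]{Bo}. In particular $\pi_t$ contracts exactly the curves orthogonal to the positive part.

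For $t\ge T(\alpha)$, the push-forward of $\alpha+tK_X$ to the last surface $Y$ is $f^*h+(t-T(\alpha))K_Y$. If $Z$ is a curve, this class has nonpositive degree on a fibre. If $Z$ is a point, it is a nonpositive multiple of an ample class. In both cases it is not big. Thus, for $t\ge0$, the class $\alpha+tK_X$ is big exactly when $t<T(\alpha)$.

Now let $\alpha'$ be near $\alpha$. The class $\pi_{s*}(\alpha'+sK_X)$ is still K\"ahler, and $s-\alpha'\cdot e>0$ for $e\in\E(\pi_s)$. So \eqref{2.1}, applied to $\pi_s$, shows that $\alpha'+sK_X$ is big and gives its Zariski decomposition. Both assertions follow.
\end{proof}

\section{Blowing up}\label{s3}

Brown \cite{Br} proved that positive scalar curvature is preserved by blowing up a point. We need a version that is uniform in the class and in the sizes of several exceptional curves. As in \cite{AP,Br} we glue in the Burns metric. After a preliminary change of the metric near the points, no equation has to be solved.

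\begin{prop}\label{p3.1}
Let $\beta\in P(Y)$, and let $y_1,\dots,y_k\in Y$ be distinct. There are a neighborhood $V$ of $\beta$ and a number $\epsilon_0>0$ with the following property. Let $I\subset\{1,\dots,k\}$, and let $\sigma:Y'\to Y$ blow up the points $y_i$, $i\in I$, with exceptional curves $E_i$. Then
\[
\sigma^*\beta'-\sum_{i\in I}\epsilon_iE_i\in P(Y')\qquad\text{for all }\beta'\in V,\ 0<\epsilon_i<\epsilon_0 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\omega\in\beta$ have positive scalar curvature, and let $y$ be one of the points. In normal coordinates at $y$,
\[
\omega=dd^c(|z|^2+q+\psi_5),
\]
where $q$ is a real polynomial of bidegree $(2,2)$, and $\psi_5$ is smooth and $O(|z|^5)$. We claim that $\omega$ can be changed near $y$, within its class, so that $q=-a|z|^4$ with $a>0$.

Let $\Delta_0=\sum\partial_j\bar\partial_j$. If $|\nabla^j\psi|\le C|z|^{4-j}$ for $j\le4$, then near the origin
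\begin{equation}\label{3.1}
S\big(dd^c(|z|^2+\psi)\big)=-\Delta_0^2\psi+O(|z|^2),
\end{equation}
with constants depending only on $C$. Put $a=S(\omega)(y)/12$ and $p=q+a|z|^4$. Since $\Delta_0^2|z|^4=12$, we have $\Delta_0^2p=0$.

Fix a smooth function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\delta>0$ put $\chi_\delta=\chi(\log|z|/\log\delta)$. Then $\chi_\delta=1$ for $|z|\le\delta^2$, $\chi_\delta=0$ for $|z|\ge\delta$, and
\[
|\nabla^j\chi_\delta|\le C_j|z|^{-j}|\log\delta|^{-1}\qquad(j\ge1).
\]
Hence $\Delta_0^2(\chi_\delta p)=O(|\log\delta|^{-1})$. By \eqref{3.1}, the K\"ahler form $\omega-dd^c(\chi_\delta p)$ has scalar curvature $12a+O(|\log\delta|^{-1})$ on $\{|z|\le\delta\}$. It equals $\omega$ elsewhere. A small $\delta$ proves the claim. We make this change at every $y_i$ and keep the notation $\omega$.

\textbf{Step 2.} On the blow-up of $\mathbb{C}^2$ at the origin consider the Burns metric
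\[
b_\epsilon=dd^c(|z|^2+\epsilon\log|z|^2),
\]
and put $r=(|z|^2+\epsilon)^{1/2}$. Let $\psi=-a|z|^4+\psi_5$. We claim that there is $r_0>0$, independent of $\epsilon$, such that $b_\epsilon+dd^c\psi$ is K\"ahler with positive scalar curvature on $\{r\le r_0\}$.

For a potential $u(s)$, where $s=\log|z|^2$, put $\tau=u'$ and regard $\Theta=u''$ as a function of $\tau$. The determinant of the metric is $e^{-2s}\tau\Theta$, and $\Delta F=\tau^{-1}(\tau\Theta F_\tau)_\tau$ for radial functions $F$. Therefore
\[
S=\frac{2-(\tau\Theta)_{\tau\tau}}{\tau}.
\]
For $u=e^s+\epsilon s-\lambda e^{2s}$ one finds $\Theta=(\tau-\epsilon)-2\lambda(\tau-\epsilon)^2+O(\lambda^2)$, and so
\[
S=\lambda\Big(4+8\,\frac{\tau-\epsilon}{\tau}\Big)+O(\lambda^2).
\]
Thus $b_\epsilon$ is scalar flat, and the linearization $L_\epsilon$ of the scalar curvature at $b_\epsilon$, acting on potentials, satisfies
\begin{equation}\label{3.2}
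L_\epsilon(-|z|^4)=4+8|z|^2/r^2\ge4 .
\end{equation}

The substitution $z=\sqrt\epsilon\,w$ identifies $b_\epsilon$ with $\epsilon b_1$, and $b_1$ is asymptotically Euclidean. Measured with respect to $b_\epsilon$, we therefore have, uniformly in $\epsilon$,
\[
|\mathrm{Rm}|\le Cr^{-2},\qquad|\nabla^j\psi|\le Cr^{4-j},\qquad|\nabla^j\psi_5|\le Cr^{5-j}\qquad(j\le4).
\]
In particular $\theta=dd^c\psi$ has norm $O(r^2)$, so $b_\epsilon+\theta$ is K\"ahler where $r$ is small. Moreover $L_\epsilon\psi_5=O(r)$, and
\[
|S(b_\epsilon+\theta)-L_\epsilon\psi|\le C\big(|\theta||\nabla^2\theta|+|\nabla\theta|^2+|\mathrm{Rm}||\theta|^2\big)\le Cr^2 .
\]
With \eqref{3.2} this gives $S(b_\epsilon+\theta)\ge4a-Cr$, which proves the claim.

\textbf{Step 3.} Choose closed real $(1,1)$-forms $\theta_j$ representing a basis of $H^{1,1}(Y,\R)$. After subtracting $dd^c$ of cut-off local potentials, we may assume that they vanish near every $y_i$. Let $\rho_i$ be a cut-off function supported in the chart at $y_i$ and equal to $1$ near $y_i$. The form
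\[
\omega+\sum_jx_j\theta_j+\sum_{i\in I}\epsilon_i\,dd^c(\rho_i\log|z|^2),
\]
defined away from the blown-up points, extends smoothly to $Y'$. By the Poincar\'e--Lelong formula its class is $\sigma^*(\beta+\sum x_j[\theta_j])-\sum\epsilon_iE_i$.

Over small fixed balls around the $y_i$, $i\in I$, this form is K\"ahler with positive scalar curvature for all small $\epsilon_i>0$, by Step 2. Outside these balls it converges smoothly to $\omega$ as the $x_j$ and $\epsilon_i$ tend to zero. There are finitely many sets $I$, so the proposition follows.
\end{proof}

\section{Surgery}\label{s4}

The K\"ahler--Ricci flow
\[
\frac{\partial\omega}{\partial t}=-\Ric(\omega),\qquad\omega(0)=\omega_0,
\]
has class $[\omega_0]+tK_X$, and it exists smoothly as long as this class is K\"ahler \cite{TZ}. During this time the minimum of $S$ is nondecreasing. We need the same conclusion across a surgery.

In this section $f:X\to Y$ contracts finitely many disjoint $(-1)$-curves with sum $E$. We identify $X^\circ=X\setminus E$ with its image in $Y$. The following theorem is due to Song and Weinkove.

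\begin{thm}[{\cite[Theorem 1.1, Lemma 2.1 and Section 5]{SW}}]\label{t4.1}
Suppose that $[\omega_0]+TK_X=f^*[\omega_Y]$, where $T>0$ and $\omega_Y$ is K\"ahler. Then the flow on $X\times[0,T)$ is continued by a smooth K\"ahler--Ricci flow on $Y\times(T,T']$ for some $T'>T$. The two flows have the same limit in $C^\infty_{\mathrm{loc}}(X^\circ)$ as $t\to T$, and this limit is a K\"ahler form on $X^\circ$. The potentials
\[
\int_0^t\log\frac{\omega(s)^2}{\omega_0^2}\,ds\quad(0\le t\le T),\qquad
\int_T^t\log\frac{\omega(s)^2}{\omega_Y^2}\,ds\quad(T\le t\le T')
\]
are uniformly bounded on $X^\circ$.
\end{thm}

We do not apply the maximum principle to $S$ itself. A lower bound for $S$ says that the potential is concave in time, so we apply it to second differences of the potential. Second differences in time are used in a similar way in \cite{GLZ}, and the logarithmic barrier below goes back to Tsuji \cite{Ts}.

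\begin{lem}\label{l4.2}
In Theorem \ref{t4.1}, if $S(\omega_0)\ge c>0$, then $S(\omega(t))\ge c$ on $Y$ for all $t>T$ at which the flow on $Y$ exists.
\end{lem}

\begin{proof}
On $X^\circ\times[0,T']$ put $\varphi(t)=\int_0^t\log(\omega(s)^2/\omega_0^2)\,ds$. This function is $C^1$ in time and smooth in space, and
\[
\omega(t)=\omega_0-t\Ric(\omega_0)+dd^c\varphi(t),\qquad \ddot\varphi=-S(\omega(t))\quad(t\ne T).
\]
Let $\ell=\log(f^*\omega_Y^2/\omega_0^2)$. It is bounded above and tends to $-\infty$ along $E$. On $X^\circ$, the form $dd^c\ell$ equals $\Ric(\omega_0)-f^*\Ric(\omega_Y)$, which is a smooth form on $X$ in the class $-E$. Writing $x_+=\max\{x,0\}$, Theorem \ref{t4.1} gives
\begin{equation}\label{4.1}
\varphi(t)=(t-T)_+\,\ell+O(1).
\end{equation}

Fix a small $\delta>0$, with $[T-2\delta,T+2\delta]\subset(0,T')$, and let $0<h<\delta$. For $|t-T|\le\delta$ put
\[
w(t)=\tfrac12\big(\varphi(t+h)+\varphi(t-h)\big)-\varphi(t).
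\]
For any two positive $(1,1)$-forms,
\begin{equation}\label{4.2}
\log(\tilde\omega^2/\omega^2)\le\tr_\omega(\tilde\omega-\omega).
\end{equation}
Apply this with $\omega=\omega(t)$ and $\tilde\omega=\omega(t\pm h)$, and average. We obtain $(\partial_t-\Delta)w\le0$. Since $(t-T)_+$ is convex in $t$, \eqref{4.1} shows that $w$ is bounded above. Since $\ddot\varphi\le-c$ before time $T$, we have $w(T-\delta)\le-ch^2/2$.

Next we construct a barrier. The smooth form
\[
\omega_0-t\Ric(\omega_0)+(t-T+2\delta)\,dd^c\ell
\]
has class $f^*\big([\omega_Y]+(t-T)K_Y\big)-2\delta E$. If $\delta$ is small enough, this class is K\"ahler for $|t-T|\le\delta$. Choose K\"ahler representatives at $t=T\pm\delta$ and interpolate linearly. This gives $v_0,v_1\in C^\infty(X)$ such that, with $v=(t-T+2\delta)\ell+v_0+tv_1$, the forms
\[
\tilde\omega(t)=\omega_0-t\Ric(\omega_0)+dd^cv
\]
extend to a smooth family of K\"ahler forms on $X$. The derivative $\dot v=\ell+v_1$ is bounded above, so $\dot v\le\log(\tilde\omega^2/\omega_0^2)+A$ for a constant $A$. Put $B=v-\varphi$. By \eqref{4.2} and \eqref{4.1},
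\[
(\partial_t-\Delta)B\le A,\qquad B\le\delta\ell+C .
\]

For $\epsilon>0$, the function $G=w+\epsilon\big(B-(A+1)t\big)$ tends to $-\infty$ along $E$, uniformly in $t$, and satisfies $(\partial_t-\Delta)G<0$. Its maximum over $X^\circ\times[T-\delta,T+\delta]$ is therefore attained at $t=T-\delta$. Letting $\epsilon\to0$, we get $w\le-ch^2/2$ throughout.

Now fix $t\in(T,T+\delta]$, divide by $h^2$, and let $h\to0$. This gives $S(\omega(t))\ge c$ on $X^\circ$, and hence on $Y$. The usual maximum principle applies at later times.
\end{proof}

The metric at time $T$ need not be smooth on $Y$. Nevertheless its class lies in $P(Y)$, as we see by making the surgery happen slightly earlier.

\begin{prop}\label{p4.3}
Let $\alpha\in P(X)$, and suppose that $\alpha+TK_X=f^*\beta$ with $T>0$ and $\beta\in\mathcal{K}(Y)$. Then $\beta\in P(Y)$.
\end{prop}

\begin{proof}
For small $\delta>0$ we have $\alpha+\delta E\in P(X)$ and $\beta-\delta K_Y\in\mathcal{K}(Y)$. Since $K_X=f^*K_Y+E$,
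\[
(\alpha+\delta E)+(T-\delta)K_X=f^*(\beta-\delta K_Y).
\]
Start the flow at a metric in $\alpha+\delta E$ with positive scalar curvature. It passes to $Y$ at time $T-\delta$, and afterwards its class is $\beta+(t-T)K_Y$. These classes are K\"ahler for $t\in[T-\delta,T]$, so the flow is smooth at time $T$. Apply Lemma \ref{l4.2}.
\end{proof}

Using the smooth flow between surgery times and Proposition \ref{p4.3} at surgery times, we obtain, in the notation of Section \ref{s2.3}:

\begin{cor}\label{c4.4}
Let $\alpha\in\mathcal{K}(X)$ and $0\le s\le t<T(\alpha)$. If $\alpha_s\in P(X_s)$, then $\alpha_t\in P(X_t)$.
\end{cor}

\section{Classes near the extinction time}\label{s5}

\begin{prop}\label{p5.1}
For every $\alpha\in\mathcal{K}(X)$, we have $\alpha_t\in P(X_t)$ when $t<T(\alpha)$ is close enough to $T(\alpha)$.
\end{prop}

\begin{proof}
Let $f:Y\to Z$ be the last morphism in Section \ref{s2.3}. For small $s=T(\alpha)-t>0$ we have $X_t=Y$ and $\alpha_t=f^*h+s\,c_1(Y)$. If $Z$ is a point, then $c_1(Y)$ is K\"ahler, and Yau's theorem \cite{Y2} gives a metric with positive Ricci curvature in $\alpha_t$.

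Suppose that $Z$ is a curve. Let $\chi$ be the pull-back of a K\"ahler form in the class $h$. For some $k>0$ the class $c_1(Y)+k[\chi]$ contains a K\"ahler form $\omega_0$. Choose a volume form $\Omega$ with $-dd^c\log\Omega=\omega_0-k\chi$. For $0<\lambda\le1$, Yau's theorem gives a K\"ahler form
\[
\omega_\lambda=\chi+\lambda\omega_0+dd^c\varphi_\lambda,\qquad\omega_\lambda^2=c_\lambda\Omega,\qquad\sup\varphi_\lambda=0 .
\]
Then $\Ric(\omega_\lambda)=\omega_0-k\chi$. Since $\chi^2=0$, the constant $c_\lambda$ is at most $C\lambda$. For a surjective holomorphic map of compact K\"ahler manifolds and a fixed smooth volume form, the solutions $\varphi_\lambda$ of this family of equations are bounded independently of $\lambda$. This is the theorem of Demailly--Pali \cite{DP} and Eyssidieux--Guedj--Zeriahi \cite{EGZ}, and it allows singular fibres.

We bound $u=\tr_{\omega_\lambda}\chi$ by the Schwarz lemma argument, as in \cite{To}. In a local coordinate on $Z$ we have $u=(H\circ f)\,|df|^2_{\omega_\lambda}$, where $H$ is the coefficient of the metric on $Z$. Note that $\Ric(\omega_\lambda)\ge-k\chi\ge-ku\,\omega_\lambda$. So the Bochner formula for the holomorphic one-form $df$ gives $\Delta\log|df|^2\ge-ku$ where $u>0$. As the curvature of $Z$ is bounded, it follows that $\Delta\log u\ge-C_1u$, with $C_1>0$ independent of $\lambda$. Also $\Delta\varphi_\lambda\le2-u$. With $A=C_1+1$ we get
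\[
\Delta(\log u-A\varphi_\lambda)\ge u-2A .
\]
At a maximum point of $\log u-A\varphi_\lambda$ we have $u\le2A$. Hence $u\le C$ on $Y$, uniformly in $\lambda$.

Finally, by the arithmetic--geometric mean inequality,
\[
S(\omega_\lambda)=\tr_{\omega_\lambda}\omega_0-ku\ge2\Big(\frac{\omega_0^2}{c_\lambda\Omega}\Big)^{1/2}-C\ge C^{-1}\lambda^{-1/2}-C .
\]
This is positive for small $\lambda$. The class of $\omega_\lambda$ is a positive multiple of $f^*h+s\,c_1(Y)$ with $s=\lambda/(1+k\lambda)$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}\label{s6}

Let
\[
U=\{(\alpha,t):\alpha\in\mathcal{K}(X),\ 0\le t<T(\alpha),\ \alpha_t\in P(X_t)\}.
\]
We will map compact subsets of $U$ back into $P(X)$. To do so we stop each exceptional divisor $e$ from shrinking once its area reaches a small value, which depends only on $m(e)$.

Put $N=b_2(X)$. For $\eta=(\eta_1,\dots,\eta_N)\in[0,\infty)^N$ write $|\eta|=\max\eta_i$. For $\alpha\in\mathcal{K}(X)$ and $t\ge0$ with $t+|\eta|<T(\alpha)$, define
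\begin{equation}\label{6.1}
\gamma(\alpha,t,\eta)=\alpha+tK_X-\sum_{e\in\E(\alpha)}\big(t+\eta_{m(e)}-\alpha\cdot e\big)_+\,e .
\end{equation}
Then
\begin{equation}\label{6.2}
\gamma(\alpha,t,\eta)\cdot e=\max\{\alpha\cdot e-t,\ \eta_{m(e)}\}\qquad\text{for }e\in\E(\alpha).
\end{equation}

\begin{lem}\label{l6.1}
The domain of $\gamma$ is open in $\mathcal{K}(X)\times[0,\infty)^{N+1}$, and $\gamma$ is continuous. More precisely, near each point of the domain there is a fixed finite set $F\subset\E(\alpha)$ such that every $e\in\E(\alpha)\setminus F$ contributes zero to \eqref{6.1} and satisfies $\gamma\cdot e>0$.
\end{lem}

\begin{proof}
At the given point choose $s\in(t+|\eta|,T(\alpha))$ that is not a surgery time, and put $F=\E(\pi_s)$. By Lemma \ref{l2.1} and \eqref{2.2}, at all nearby points we still have $t+|\eta|<s<T(\alpha)$ and $F=\{e\in\E(\alpha):\alpha\cdot e\le s\}$. The assertions follow.
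\end{proof}

Call a point $(\alpha,t,\eta)$ of the domain \emph{good} if, with $\gamma=\gamma(\alpha,t,\eta)$, there is a blow-down $\pi:X\to Y$ such that
\[
\E(\pi)=\{e\in\E(\alpha):\gamma\cdot e=0\}\qquad\text{and}\qquad\pi_*\gamma\in P(Y).
\]
By \eqref{2.2} and \eqref{6.2}, the point $(\alpha,t,0)$ is good exactly when $(\alpha,t)\in U$. If all $\eta_i$ are positive, then $(\alpha,t,\eta)$ is good exactly when $\gamma\in P(X)$. The next lemma passes from the first case to the second, one coordinate at a time.

\begin{lem}\label{l6.2}
Let $1\le j\le N$, and suppose that $\eta_i=0$ for $i\le j$ and $\eta_i>0$ for $i>j$. Let $\eta(\epsilon)$ be obtained from $\eta$ by replacing $\eta_j$ with $\epsilon$. If $(\alpha^0,t^0,\eta)$ is good, then $(\alpha,t,\eta(\epsilon))$ is good for all $(\alpha,t,\epsilon)$ near $(\alpha^0,t^0,0)$ with $t,\epsilon\ge0$.
\end{lem}

\begin{proof}
Write $\gamma^0=\gamma(\alpha^0,t^0,\eta)$ and $\gamma=\gamma(\alpha,t,\eta(\epsilon))$. Let $\pi:X\to Y$ be the blow-down belonging to $\gamma^0$, and let $F$ be as in Lemma \ref{l6.1}. By \eqref{6.2},
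\begin{equation}\label{6.3}
\E(\pi)=\{e\in F: m(e)\le j,\ \alpha^0\cdot e\le t^0\}.
\end{equation}
By Lemma \ref{l6.1}, the following hold near the given point. The class $\pi_*\gamma$ is close to $\pi_*\gamma^0\in P(Y)$. We have $\gamma\cdot e>0$ for every $e\in\E(\alpha)\setminus\E(\pi)$. For $e\in\E(\pi)$, the number $\gamma\cdot e$ is small and nonnegative.

We claim that $\gamma\cdot e=0$ when $e\in\E(\pi)$ is not primary. Take $e'\in\E(\pi)$ as in (E1). Since $\alpha^0$ is K\"ahler, \eqref{6.3} applied to $e'$ gives
\[
m(e)<m(e')\le j,\qquad\alpha^0\cdot e<\alpha^0\cdot e'\le t^0 .
\]
Hence $\eta(\epsilon)_{m(e)}=0$, and $\alpha\cdot e<t$ near the given point. The claim follows from \eqref{6.2}.

Thus $I=\{e\in\E(\pi):\gamma\cdot e>0\}$ consists of primary elements. Let $\sigma:Y'\to Y$ and $\pi':X\to Y'$ be as in (E2), and let $E_e\subset Y'$, $e\in I$, be the exceptional curves of $\sigma$. Then $\E(\pi')=\{e\in\E(\alpha):\gamma\cdot e=0\}$, and by \eqref{2.1},
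\[
\pi'_*\gamma=\sigma^*\pi_*\gamma-\sum_{e\in I}(\gamma\cdot e)E_e .
\]
Apply Proposition \ref{p3.1} to the class $\pi_*\gamma^0$ and the points of $Y$ over which $\pi$ is not an isomorphism. It gives $\pi'_*\gamma\in P(Y')$.
\end{proof}

\begin{prop}\label{p6.3}
The set $U$ is open in $\mathcal{K}(X)\times[0,\infty)$. For every compact $Q\subset U$ there is a continuous map $\Gamma:Q\to P(X)$ such that $\Gamma(\alpha,0)=\alpha$ whenever $(\alpha,0)\in Q$.
\end{prop}

\begin{proof}
Openness is the case $j=N$, $\epsilon=0$ of Lemma \ref{l6.2}.

Fix an ample integral class $H$. By compactness there is $c>0$ such that $\alpha-cH$ is K\"ahler for all $(\alpha,t)\in Q$. Then $\alpha\cdot e>c$ for all such $\alpha$ and all $e\in\E(\alpha)$.

We choose $\eta_N,\eta_{N-1},\dots,\eta_1\in(0,c)$ by backward induction. All points of $Q\times\{0\}$ are good. Suppose that all points of $Q\times\{(0,\dots,0,\eta_{j+1},\dots,\eta_N)\}$ are good. By Lemma \ref{l6.2} and the compactness of $Q$, this remains true when the $j$-th entry is replaced by a sufficiently small $\eta_j\in(0,c)$.

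After $N$ steps all entries of $\eta$ are positive. So $\Gamma(\alpha,t)=\gamma(\alpha,t,\eta)$ takes values in $P(X)$, and it is continuous by Lemma \ref{l6.1}. At $t=0$ every term of the sum in \eqref{6.1} vanishes, because $|\eta|<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
By Corollary \ref{c4.4} and Proposition \ref{p5.1}, for every $\alpha\in\mathcal{K}(X)$ the set
\[
U_\alpha=\{t:(\alpha,t)\in U\}
\]
is a nonempty interval. Taking for $Q$ a single point in Proposition \ref{p6.3}, we recover Brown's theorem that $P(X)\ne\emptyset$.

Let $a:S^k\to P(X)$ be continuous, where $k\ge0$. Since $\mathcal{K}(X)$ is convex, $a$ extends to a map $a:D^{k+1}\to\mathcal{K}(X)$. Since $U$ is open, each point of the disc has a neighborhood on which one fixed time belongs to all the intervals $U_{a(x)}$. A partition of unity gives a continuous function $\tau$ on $D^{k+1}$ with $\tau(x)\in U_{a(x)}$. For $x\in S^k$ we also have $0\in U_{a(x)}$, and hence $[0,\tau(x)]\subset U_{a(x)}$.

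Consider the disc
\[
D'=(S^k\times[0,1])\cup(D^{k+1}\times\{1\}),\qquad\partial D'=S^k\times\{0\}.
\]
The map $(x,s)\mapsto(a(x),s\tau(x))$ sends $D'$ onto a compact set $Q\subset U$. Its composition with the map $\Gamma$ of Proposition \ref{p6.3} is a continuous map $D'\to P(X)$ that equals $a$ on $\partial D'$.

Thus $P(X)$ is path-connected and all its homotopy groups vanish. It is an open subset of a finite-dimensional vector space, so it is contractible by Whitehead's theorem.
\end{proof}

\section{Proofs of Theorems \ref{t1.1} and \ref{t1.2}}\label{s7}

We use two known results.

\begin{thm}[Sha \cite{S1}]\label{t7.1}
On a compact K\"ahler manifold, the space of K\"ahler metrics with positive scalar curvature in a fixed K\"ahler class is empty or contractible.
\end{thm}

A continuous map $p:A\to B$ is a \emph{Serre microfibration} if, for every map $D^k\times[0,1]\to B$, every lift over $D^k\times\{0\}$ extends to a lift over $D^k\times[0,\epsilon]$ for some $\epsilon>0$.

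\begin{lem}[Weiss {\cite[Lemma 2.2]{We}}]\label{l7.2}
A Serre microfibration with nonempty, weakly contractible fibres is a Serre fibration, and hence a weak homotopy equivalence.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t1.1}]
We saw in Section \ref{s2} that $\mathcal{P}(X)$ is empty unless $X$ is rational or ruled. Let $X$ be rational or ruled. The set $\mathcal{P}(X)$ is open in the Fr\'echet space of closed real $(1,1)$-forms, and the class map from this space to $H^{1,1}(X,\R)$ has a continuous linear section. Hence $\mathcal{P}(X)\to P(X)$ is a Serre microfibration. Its fibres are contractible by Theorem \ref{t7.1}. By Lemma \ref{l7.2} and Theorem \ref{t1.3}, the space $\mathcal{P}(X)$ is weakly contractible. An open subset of a Fr\'echet space has the homotopy type of a CW complex \cite{Pa}, so $\mathcal{P}(X)$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
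(1) By Theorem \ref{t1.1} and Lemma \ref{l7.2}, it suffices to show that the projection is a Serre microfibration. Fix a Riemannian metric $g$ on $M$. For $J\in\mathcal{J}(M)$ use the Hermitian metric $g+g(J\cdot,J\cdot)$. Since $h^{0,2}(M,J)=0$, the elliptic operator $\Box_J=\bar\partial\bar\partial^*$ on $(0,2)$-forms is invertible. For a closed real two-form $\theta$, put
\[
\xi=\bar\partial^*\Box_J^{-1}\theta^{0,2},\qquad r_J(\theta)=\theta-d(\xi+\bar\xi).
\]
The form $r_J(\theta)$ is closed, real and of type $(1,1)$ for $J$. It equals $\theta$ if $\theta$ is already of type $(1,1)$. It depends continuously on $(J,\theta)$, because the inverse of an invertible elliptic operator depends continuously on the coefficients.

Now let $J(x,s)$ be a family of complex structures parametrized by $D^k\times[0,1]$, and let $\omega(x)\in\mathcal{P}(M,J(x,0))$ be continuous in $x$. For all sufficiently small $s$, uniformly in $x$, the form $r_{J(x,s)}(\omega(x))$ is K\"ahler with positive scalar curvature. This is the required lift.

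(2) Let $g_0,g_1\in\mathcal{R}^K_+(M)$ be K\"ahler for $J_0,J_1\in\mathcal{J}(M)$. The classical deformation classification of rational and ruled surfaces (see \cite{BHPV,FM}) says that two such surfaces are deformation equivalent, through surfaces of the same kind, when they have the same Betti numbers and their intersection forms have the same parity. This applies to $(M,J_0)$ and $(M,J_1)$. Trivializing the deformation smoothly, we get a path in $\mathcal{J}(M)$ from $J_0$ to $\phi^*J_1$ for some $\phi\in\Diff(M)$. By (1), the metrics $g_0$ and $\phi^*g_1$ are joined by a path in $\mathcal{R}^K_+(M)$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{t1.3} depends on the birational geometry of surfaces: every surgery contracts disjoint $(-1)$-curves, and every $X_t$ is smooth. In higher dimensions the flow meets flips and singular varieties, for which Proposition \ref{p3.1} gives no way back. We make no claim in that case.
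\end{rem}

\end{document}
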